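\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\tv}{d_{\mathrm{TV}}}

\title{Gaussian Approximation of Repelling Particles on the Unit Circle at Every Temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $n$ particles on a circle with the Riesz repulsion $|x|^{-s}$, at a microscopic inverse temperature $b$ that depends on $n$ in an arbitrary way. For every $s\ge0$, the total variation distance between this gas and its harmonic approximation is asymptotic to $2\Phi(\frac12\kappa_s\sqrt{n/b})-1$, with an explicit constant $\kappa_s$. For every $s>0$, we prove a functional central limit theorem for the displacements of the particles at all temperatures. For $s>1$ the limit is a Brownian bridge whose variance is the compressibility of the gas. Soshnikov and Xu treated the case $s=2$, $b\asymp n^2$.
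\end{abstract}

\section{Introduction}

Repelling particles on a circle entered random matrix theory with Dyson's circular ensembles, in which the repulsion is logarithmic. The Gaussian fluctuations of their linear statistics were established by K. Johansson \cite{J}. The correct variance can be guessed by expanding the energy around the equally spaced configuration and keeping only the quadratic term. A. Soshnikov and Y. Xu \cite{SX} asked in what sense the remaining terms may be dropped. They studied the question for ordered angles with density proportional to
\begin{equation}\label{SXmodel}
\exp\Big\{-\beta\sum_{j<k}\sin^{-2}\Big(\frac{\theta_j-\theta_k}{2}\Big)\Big\}.
\end{equation}
Write $\theta_j=2\pi j/n+x_j/n^2+const$ with $\sum x_j=0$.

\begin{theorem}[\cite{SX}]\label{SXthm}
Fix $\beta>0$. The total variation distance between the law of $(x_j)$ and the Gaussian law given by the quadratic term is $O(\log^{-3/2}n)$. The linear interpolation of the values $x_j/\sqrt n$ at the points $2\pi j/n$ converges in distribution in $C[0,2\pi]$ to $\sqrt{2/\beta}\sum_{k\ge1}k^{-1}(X_k\cos kt+Y_k\sin kt)$, where $X_k,Y_k$ are independent standard Gaussian variables.
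\end{theorem}

The model (\ref{SXmodel}) is the Riesz gas with exponent $s=2$ at a very low temperature: on the scale of the mean spacing, its inverse temperature $b$ is of order $\beta n^2$. For fixed $b$ and $0<s<1$, J. Boursier \cite{B1} proved central limit theorems for linear statistics and for the spacings, including singular test functions and mesoscopic scales. In \cite{B2} she proved decay of correlations and the existence of the microscopic limit for fixed $b$ and all positive $s\neq1$. Confined Riesz gases are studied in \cite{PS}, and negative exponents in \cite{Pei}. Temperatures depending on $n$ have been studied for the logarithmic gas \cite{HL,DLP}, and \cite{DLP} describes the corresponding problem for general $s$ as largely open. We know of no earlier central limit theorem for $s\geq1$ at fixed $b$.

This paper extends both parts of Theorem \ref{SXthm} to all temperatures and all positive exponents. The two parts turn out to have different ranges. The harmonic approximation holds in total variation if and only if $b\gg n$, and we find the exact asymptotics of the distance. This includes the Circular $\beta$-ensemble. The functional limit is always Gaussian, but for $s>1$ and fixed $b$ its variance is given by the free energy.

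Convexity in the gap variables is used here as in \cite{B1,B2}. Combining the Brascamp--Lieb inequality with log-concavity of arc lengths and with test flows, as in Lemma \ref{BL} and (\ref{cov}), is an idea found in Y. R. Pei's paper \cite{Pei}. The use of a transport and Stein's method in Section \ref{step1} follows \cite{J,LLW,HL,B1}. For nearest-neighbour gradient fields with uniformly convex potentials, the Gaussian limit and the $C^2$ regularity of the free energy were obtained by homogenization in \cite{NS,AW}. For $s>1$ and fixed $b$ we argue differently: we show that long blocks of gaps are asymptotically exchangeable.

The letters $C,c$ denote positive constants that may depend on $s$ and on fixed test functions and exponents, but not on $n$, nor on $b$ unless we say so. We write $a_n\asymp a_n'$ if $c\le a_n/a_n'\le C$, and $a_n\sim a_n'$ if $a_n/a_n'\to1$. The standard normal distribution function is $\Phi$, and $\Rightarrow$ is convergence in distribution.

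\section{Set up and notations}

Fix $s\ge0$. Let $W(x)=x^{-s}/s$ if $s>0$ and $W(x)=-\log x$ if $s=0$. Its periodization
$$W_n(x)=\lim_{R\to\infty}\sum_{|k|\le R}\big[W(|x+kn|)-W(|n/2+kn|)\big]$$
is convex on $(0,n)$. For $b>0$, consider points $z_0<\dots<z_{n-1}<z_0+n$, with $z_0\in[0,n)$, and with density proportional to
$$\exp\Big\{-b\sum_{j<k}W_n(z_k-z_j)\Big\}.$$
Put $z_{j+n}=z_j+n$. The angles $2\pi z_j/n$ form the Circular $\beta$-ensemble if $s=0$ and $b=\beta$. They follow (\ref{SXmodel}) if $s=2$ and $b=2\beta n^2/\pi^2$.

Write $z_j=j+\psi+u_j$ with $\sum_{j=0}^{n-1}u_j=0$. Then $\psi$ is uniform modulo $n$ and independent of $u$. Let $\zeta_n$ be the $1$-periodic piecewise linear function with $\zeta_n(j/n)=u_j$.

The gaps $y_j=z_{j+1}-z_j=1+u_{j+1}-u_j$ are indexed by $\Z/n\Z$ and lie in the simplex $\{y_j>0,\ \sum y_j=n\}$. An \emph{arc} is a pair $I=(i,\ell)$ with $i\in\Z/n\Z$ and $\ell\ge1$. We allow $\ell>n$, and $\ell$ always denotes the length of $I$. For a vector $w$ put $w_I=w_i+\dots+w_{i+\ell-1}$, and let $t_I=y_I/\ell$. Since $\sum_i(t_{(i,\ell)}-1)=0$ for each $\ell$, the law $\Prob$ of the gaps has density proportional to $e^{-H}$, where
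\begin{equation}\label{H}
H(y)=b\sum_I\ell^{-s}D(t_I),\qquad D(t)=W(t)-W(1)+t-1\ge0 .
\end{equation}
Here $D'(t)=1-t^{-s-1}$. The law $\Prob$ is log-concave and invariant under the cyclic shift $\Theta$ of the gaps. In particular $\E t_I=1$.

Define the operator $M$ on vectors with zero sum, and the function $\omega$, by
$$\langle w,Mw\rangle=(s+1)\sum_I\ell^{-s-2}w_I^2,\qquad \omega(\theta)=(s+1)\sum_{\ell\ge1}\ell^{-s-2}|e^{i\ell\theta}-1|^2 .$$
The Hessian of $H$ at $y=\mathbf 1$ is $bM$. The \emph{harmonic approximation} $\G$ is the Gaussian law on the hyperplane $\sum y_j=n$ with density proportional to $e^{-H_2}$, where $H_2=\frac b2\langle y-\mathbf 1,M(y-\mathbf 1)\rangle$.

The operator $M$ is circulant. With $\vartheta_k=2\pi k/n$, its eigenvalues are $\lambda_k=\omega(\vartheta_k)/|e^{i\vartheta_k}-1|^2\ge s+1$, $k\not\equiv0$. Splitting the series at $\ell=\pi/\theta$ gives
\begin{equation}\label{omega}
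\omega(\theta)\asymp\theta^2\sum_{\ell\le\pi/\theta}\ell^{-s}\qquad(0<\theta\le\pi).
\end{equation}
For fixed $k\ge1$ and $n\to\infty$, dominated convergence or comparison with an integral gives
\begin{equation}\label{lambda}
\lambda_k\sim\begin{cases}\lambda_*:=(s+1)\sum_\ell\ell^{-s},&s>1,\\ 2\log n,&s=1,\\ c_s(n/k)^{1-s},&0<s<1,\end{cases}
\qquad c_s=\frac{\pi(2\pi)^{s-1}}{\Gamma(s+1)\cos\frac{\pi s}2}.
\end{equation}

The following four lemmas hold uniformly in $n$ and $b$. They are proved in Section \ref{lemmas}.

\begin{lemma}\label{BL}
Let $F\in L^2(\Prob)$ be locally Lipschitz. Suppose that $dF(w)=\sum_IF_Iw_I$ for all $w$ with zero sum, where the $F_I$ are functions of $y$. Then
$$\V F\le\frac1{b(s+1)}\sum_I\E\big[F_I^2\,y_I^{s+2}\big].$$
\end{lemma}

\begin{lemma}\label{moments}
For all $p\ge1$ and $\delta>0$ we have $\|t_I\|_p\le C$,
$$\|y_I-\ell\|_p\le C\sqrt{\frac{\min(\ell,n)}{1+b}},\qquad \Prob(|t_I-1|>\delta)\le Ce^{-c\sqrt{(1+b)\ell}}.$$
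\end{lemma}

\begin{lemma}\label{singular}
Let $\epsilon_b=\min(b,1)^{1/(s+2)}$. We have $b\,\E t_I^{-s-1}\le C(1+b)\ell^s$. For all $p\ge0$, $\delta>0$ and every random variable $Y$,
\begin{equation}\label{sing}
b\,\E\big[(t_I^{-s}+t_I^p)|Y|\,;\,|t_I-1|>\delta\big]\le C\epsilon_b\,e^{-c\sqrt{(1+b)\ell}}\,\|Y\|_{2s+4}.
\end{equation}
If $s>0$, then also
\begin{equation}\label{Dbound}
b\,\E\big[D(t_I)+D'(t_I)^2t_I^{s+2}\big]\le C\epsilon_b/\ell .
\end{equation}
\end{lemma}

\begin{lemma}\label{tight}
Let $s>0$ and $\sigma_n^2=n/(1+b\lambda_1)$. The processes $\zeta_n/\sigma_n$ are tight in $C[0,1]$, and all moments of $\zeta_n(t)/\sigma_n$ are bounded.
\end{lemma}

\section{Main theorems}

From now on $b=b_n$ is an arbitrary sequence of positive numbers. For $\theta_1+\theta_2+\theta_3\in2\pi\Z$ put
$$\Lambda=(s+1)(s+2)\sum_{\ell\ge1}\ell^{-s-3}\prod_{j=1}^3(e^{i\ell\theta_j}-1),\qquad
\kappa_s^2=\frac16\int_{[0,2\pi]^2}\frac{|\Lambda|^2}{\prod_j\omega(\theta_j)}\,\frac{d\theta_1d\theta_2}{4\pi^2}.$$

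\begin{theorem}\label{TV}
Let $s\ge0$. Then $0<\kappa_s<\infty$, and with $\tau_n=\kappa_s\sqrt{n/b_n}$,
$$\tv(\Prob,\G):=\sup_A|\Prob(A)-\G(A)|\sim2\Phi(\tau_n/2)-1 .$$
Moreover, $\kappa_0^2=(20-2\pi^2)/3$ and $\kappa_2^2=14/3-40/\pi^2$.
\end{theorem}

Thus the Circular $\beta$-ensemble is close to its harmonic approximation in total variation if and only if $\beta/n\to\infty$. For (\ref{SXmodel}) the condition is $\beta n\to\infty$, and then
$$\tv(\Prob,\G)\sim\sqrt{\frac{7\pi^2-60}{6\pi\beta n}} .$$

To state the functional limit theorem, define for $s>1$ the energy, the partition function and the free energy at mean gap $a$:
$$\mathcal E_n(y)=\frac bs\sum_Iy_I^{-s},\qquad Z_n(L)=\int_{y_j>0,\ \sum y_j=L}e^{-\mathcal E_n}\,dy_0\cdots dy_{n-2},$$
$$\F_{b,n}(a)=-n^{-1}\log Z_n(na).$$
For $h\in[0,\infty]$ let
$$\zeta^{(h)}(t)=\frac1{\sqrt2\,\pi}\sum_{k\ge1}\frac1k\sqrt{\frac{1+h}{1+hk^{s-1}}}\,\big(X_k\cos2\pi kt+Y_k\sin2\pi kt\big),$$
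where the fraction under the root is $k^{1-s}$ if $h=\infty$. The process $\zeta^{(0)}$ has the law of $B-\int_0^1B$, where $B$ is a standard Brownian bridge.

\begin{theorem}\label{FCLT}
The following limits hold in $C[0,1]$.

(a) Let $s>1$. For each fixed $b$, the limit $\F_b=\lim_n\F_{b,n}$ exists and belongs to $C^2(0,\infty)$, with $\F_b''>0$. Let $\chi_s(b)=1/\F_b''(1)$ be the compressibility. For every sequence $b_n$,
$$\frac{\zeta_n}{\sqrt{n\chi_s(b_n)}}\Rightarrow\zeta^{(0)} .$$
The function $\chi_s$ is continuous, and $\chi_s(b)\sim(1+b\lambda_*)^{-1}$ as $b\to0$ or $b\to\infty$.

(b) Let $s=1$. For every sequence $b_n$, $\sqrt{(1+2b_n\log n)/n}\;\zeta_n\Rightarrow\zeta^{(0)}$.

(c) Let $0<s<1$ and $h_n=c_sb_nn^{1-s}\to h\in[0,\infty]$. Then $\sqrt{(1+h_n)/n}\;\zeta_n\Rightarrow\zeta^{(h)}$.
\end{theorem}

Every sequence has a subsequence as in (c), so the theorem covers all temperatures. For fixed $b$, the variance in (c) agrees with that of \cite{B1}. For (\ref{SXmodel}) we have $x_j=2\pi nu_j$ and $b\lambda_*=\beta n^2$. Hence $\sqrt\beta\,x_j/\sqrt n$ has the limit found in \cite{SX} whenever $\beta n^2\to\infty$. If $\beta n^2$ stays bounded, only the normalization changes.

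\begin{remark}\label{label}
In \cite{SX} the particles are numbered from a fixed point of the circle. This replaces $\Prob$ by $y_{-1}\,d\Prob$. Both theorems hold for that law too; see Section \ref{step4}.
\end{remark}

\begin{corollary}\label{linear}
Let $s\ge1$, and let $\nu_n$ be the normalization for which $\zeta_n/\nu_n\Rightarrow\zeta^{(0)}$ in Theorem \ref{FCLT}. Let $g$ be absolutely continuous on $\R/\Z$ with $\int g=0$, and put $\mathcal L_n=\sum_{j=0}^{n-1}g((j+\psi)/n)$. Then
$$\nu_n^{-1}\sum_{j=0}^{n-1}g(z_j/n)\Rightarrow N\Big(0,\int_0^1g^2\Big)$$
if and only if $\mathcal L_n/\nu_n\to0$ in probability. For (\ref{SXmodel}) with fixed $\beta$, this holds for every $g\in H^{3/2}$ and fails for some $g\in C^{3/2}$.
\end{corollary}

In \cite{SX} this limit is proved when $\sum|k|^{3/2}|\hat g_k|<\infty$, and the arXiv version anticipates it for $g\in C^{1+\epsilon}$. By the corollary, it holds for all such $g$ exactly when $\epsilon>1/2$.

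\section{Proofs of the Lemmas in Section 2}\label{lemmas}

We use Borell's inequality \cite{Bo}: an affine function $Y$ of a log-concave vector satisfies $\|Y\|_p\le C_p\|Y\|_1$ and $\Prob(|Y|>r\|Y\|_1)\le Ce^{-cr}$. Write $v(\ell)=\V\,y_{(0,\ell)}$.

\begin{proof}(Lemma \ref{BL})
The Brascamp--Lieb inequality \cite{BL} states that
$$\V F\le\E\sup_w\frac{dF(w)^2}{\nabla^2H(w,w)}.$$
Here $\nabla^2H(w,w)=b(s+1)\sum_Iy_I^{-s-2}w_I^2$, so the claim follows from the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}(Lemma \ref{moments})
Since $\|t_I\|_1=1$, we have $\|t_I\|_p\le C$. Together with Lemma \ref{BL} for $F=y_0$, this gives $v(1)\le C/(1+b)$.

Extend $W_n$ by $+\infty$ outside $(0,n)$. By convexity, each factor $e^{-bW_n(z_k-z_j)}$ is log-supermodular, and so is the density of $(z_j-z_0)_{1\le j<n}$. The FKG inequality \cite{KR} says that increasing functions are positively correlated under such a density. Thus $\Cov(z_j-z_0,z_{n-k}-z_0)\ge0$, that is,
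$$\Cov(z_j-z_0,\,z_0-z_{-k})\le0\qquad(1\le j,k<n).$$
Hence $v(j+k)\le v(j)+v(k)$. As $v$ is $n$-periodic, $v(\ell)\le\min(\ell,n)v(1)$. Borell's inequality finishes the proof.
\end{proof}

\begin{proof}(Lemma \ref{singular})
For $0<r<1$, the map $y\mapsto y^r=\mathbf 1+r(y-\mathbf 1)$ sends the simplex into itself, with Jacobian $r^{n-1}$. Therefore $r^{n-1}\E e^{H(y)-H(y^r)}\le1$. By Jensen's inequality, $\E[H(y)-H(y^r)]\le n\log(1/r)$. The integrand is nonnegative, so Fatou's lemma as $r\uparrow1$ gives
$$b\sum_I\ell^{-s}\,\E\big[(t_I-1)D'(t_I)\big]\le n .$$
All terms are nonnegative, and the $n$ arcs of a given length contribute equally. Since $(t-1)D'(t)\ge t^{-s-1}/4$ for $t\le1/2$, the first claim follows.

Let $q=(s+2)/(s+1)$. As $sq\le s+1$, we get $b\,\E(t_I^{-s}+t_I^p)^q\le C(1+b)\ell^s$. By H\"older's inequality, the left side of (\ref{sing}) is at most
$$C\big((1+b)\ell^s\big)^{1/q}\,b^{1/(s+2)}\,\|Y\|_{2s+4}\,\Prob(|t_I-1|>\delta)^{1/(2s+4)}.$$
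Lemma \ref{moments} now gives (\ref{sing}). The function in (\ref{Dbound}) is at most $C(t-1)^2$ for $|t-1|\le1/2$, and at most $C(t^{-s}+t^{s+2})$ elsewhere. So (\ref{Dbound}) follows from Lemma \ref{moments} and (\ref{sing}).
\end{proof}

\begin{proof}(Lemma \ref{tight})
Let $w$ have zero sum. Apply Lemma \ref{BL} to $F=\langle w,y\rangle$ with $F_I=(s+1)\ell^{-s-2}(M^{-1}w)_I$. This gives
\begin{equation}\label{cov}
\V\langle w,y\rangle\le Cb^{-1}\langle w,M^{-1}w\rangle .
\end{equation}
Let $\alpha=\min(s,1/2)$. By (\ref{omega}), $\omega(\vartheta_k)\ge ck^{1+\alpha}\lambda_1/n^2$ for $1\le k\le n/2$. So for $\ell\le n$,
$$v(\ell)\le\frac C{bn}\sum_{k=1}^{n-1}\frac{|e^{i\ell\vartheta_k}-1|^2}{\omega(\vartheta_k)}\le\frac{Cn}{b\lambda_1}\sum_{k\ge1}\frac{\min(1,k\ell/n)^2}{k^{1+\alpha}}\le\frac{Cn}{b\lambda_1}\Big(\frac\ell n\Big)^\alpha .$$
Also $v(\ell)\le C\ell\le Cn(\ell/n)^\alpha$. By interpolation and Borell's inequality,
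$$\|\zeta_n(t)-\zeta_n(t')\|_p\le C_p\,\sigma_n|t-t'|^{\alpha/2}\qquad\text{for all }p.$$
Since $\int_0^1\zeta_n=0$, the moments are bounded, and Kolmogorov's criterion gives tightness.
\end{proof}

\section{Estimates under the Gaussian distribution}

Fix a small $\delta>0$ and a smooth compactly supported function $\rho$ such that
$$\rho(t)=D(t)-\tfrac{s+1}2(t-1)^2\ \text{ for }|t-1|\le\delta,\qquad|\rho''|\le\tfrac{s+1}8\ \text{ on }\R .$$
Multiplying by a cutoff at scale $\delta$ produces such a function. Put
$$R=b\sum_I\ell^{-s}\rho(t_I),\qquad R_3=-\frac{b(s+1)(s+2)}6\sum_I\ell^{-s}(t_I-1)^3 .$$
For $|r|\le2$, let $\G_r$ be the probability law proportional to $e^{-rR}d\G$.

\begin{proposition}\label{gauss}
Suppose that $b\to\infty$, and let $N_n=(R-\E_\G R)/\tau_n$. Under $\G$ we have $N_n\Rightarrow N(0,1)$, and
\begin{equation}\label{mgf}
1\le\E_\G e^{-r\tau_nN_n}\le e^{C\tau_n^2}\qquad(|r|\le2).
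\end{equation}
Moreover, $\G_1(|y_0-1|>\delta)\le Ce^{-c\sqrt b}$.
\end{proposition}

\begin{proof}
The Hessian of $H_2+rR$ is at least $\frac34bM$. As in Lemma \ref{BL},
$$\V_{\G_r}F\le Cb^{-1}\sum_I\ell^{s+2}\,\E_{\G_r}F_I^2 .$$
The law $\G_r$ is log-concave and shift invariant. Using arcs of length one, we obtain $\|t_I-1\|_p\le C/\sqrt{b\ell}$ under $\G_r$. The last claim then follows from Borell's inequality.

We have $|\rho'(t)|\le C(t-1)^2$ and $|\rho'(t)-\frac12D'''(1)(t-1)^2|\le C|t-1|^3$. Therefore
\begin{equation}\label{varR}
\V_{\G_r}R\le Cb\sum_I\ell^{-s}(b\ell)^{-2}\le\frac{Cn}b,\qquad\V_\G(R-R_3)\le Cb\sum_I\ell^{-s}(b\ell)^{-3}\le\frac{Cn}{b^2}.
\end{equation}
The first bound controls the second derivative in $r$ of $\log\E_\G e^{-rR}$. It gives (\ref{mgf}) once we know that $0<\kappa_s<\infty$.

Under $\G$, the modes $\hat u_k=n^{-1/2}\sum_ju_je^{-ij\vartheta_k}$, $k\not\equiv0$, are Gaussian with variance $1/(b\omega(\vartheta_k))$. They are independent apart from the relation $\hat u_{-k}=\overline{\hat u_k}$. In these variables,
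$$R_3=-\frac b{6\sqrt n}\sum_{k_1+k_2+k_3\equiv0}\Lambda\,\hat u_{k_1}\hat u_{k_2}\hat u_{k_3},$$
where $\Lambda$ is evaluated at $\theta_j=\vartheta_{k_j}$. No two indices of a triple are opposite, since the third is nonzero. Wick's formula gives
\begin{equation}\label{wick}
\E_\G R_3=0,\qquad \E_\G R_3^2=\frac1{6bn}\sum_{k_1+k_2+k_3\equiv0}\frac{|\Lambda|^2}{\prod_j\omega(\vartheta_{k_j})}.
\end{equation}
Use $|e^{i\ell\theta_1}-1|\le\ell|e^{i\theta_1}-1|$, and the Cauchy--Schwarz inequality for the other two factors of $\Lambda$. We get
$$|\Lambda|^2\le(s+2)^2|e^{i\theta_1}-1|^2\omega(\theta_2)\omega(\theta_3)\le C\prod_j\omega(\theta_j).$$
So (\ref{wick}) is a Riemann sum of a bounded, almost everywhere continuous function. Hence $\kappa_s<\infty$ and $\E_\G R_3^2\sim\tau_n^2$. Also $\kappa_s>0$, because $\Lambda$ has nonzero Fourier coefficients.

Chatterjee's inequality \cite[Theorem 2.2]{Ch} concerns a smooth function $F$ of a standard Gaussian vector. It bounds the total variation distance from $F$ to the normal law with the same mean and variance by
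$$2\sqrt5\,\big(\E|\nabla F|^4\big)^{1/4}\big(\E\|\nabla^2F\|_{op}^4\big)^{1/4}\big/\,\V F .$$
In the Euclidean structure given by $bM$,
$$|\nabla R_3|^2\le Cb\sum_I\ell^{-s}(t_I-1)^4,\qquad\|\nabla^2R_3\|_{op}\le C\max_j|y_j-1|.$$
The two moments are therefore $O(\sqrt{n/b})$ and $O(\sqrt{(\log n)/b})$, and the distance is $O(\sqrt{(\log n)/n})$. Thus $R_3/\tau_n\Rightarrow N(0,1)$. By (\ref{varR}), $N_n$ has the same limit.
\end{proof}

\section{Proof of Theorem \ref{TV}}

The constants $\kappa_0$ and $\kappa_2$ are computed in the Appendix. By passing to subsequences, it suffices to treat three cases.

\medskip\noindent\emph{Case 1: $\tau_n\to\tau<\infty$.} Then $b\ge cn$. The laws $\Prob$ and $\G_1$ agree when conditioned on $\{\max_j|y_j-1|\le\delta\}$. Under each of them, the complement has probability at most $Cne^{-c\sqrt b}=o(\tau_n)$. So it suffices to estimate
$$\tv(\G_1,\G)=\tfrac12\E_\G|L_n-1|,\qquad L_n=e^{-\tau_nN_n}/\,\E_\G e^{-\tau_nN_n}.$$
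By (\ref{mgf}), $(L_n-1)/\tau_n$ is bounded in $L^2(\G)$. Let $N$ be standard normal. If $\tau>0$, then $L_n\Rightarrow e^{\tau N-\tau^2/2}$, and the distance tends to $\frac12\E|e^{\tau N-\tau^2/2}-1|=2\Phi(\tau/2)-1$. If $\tau=0$, then (\ref{mgf}) gives $(L_n-1)/\tau_n\Rightarrow N$. The distance is then asymptotic to $\tau_n/\sqrt{2\pi}\sim2\Phi(\tau_n/2)-1$.

\medskip\noindent\emph{Case 2: $\tau_n\to\infty$ and $b\to\infty$.} On the simplex, $R':=H-H_2-R=b\sum_I\ell^{-s}\rho_1(t_I)$, where
$$\rho_1'(t)^2t^{s+2}\le C(t^{-s}+t^{s+4})\mathbf 1_{|t-1|>\delta}.$$
Lemma \ref{BL} and (\ref{sing}) give $\V_\Prob R'\le Cne^{-c\sqrt b}=o(\tau_n^2)$.

Let $L=d\Prob/d\G$. It is proportional to $e^{-R-R'}$ on the simplex and vanishes elsewhere. Fix $A>1$ and $\epsilon>0$. We have
$$\Prob(L\le1/A)\le1/A,\qquad\G(L\ge A)\le1/A,\qquad\Prob(|R'-\E R'|>\epsilon\tau_n)\to0 .$$
Outside these three events, $N_n$ lies in a deterministic interval of length $2\epsilon+2\tau_n^{-1}\log A$. By Proposition \ref{gauss}, this has $\G$-probability at most $\epsilon+o(1)$. Hence
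$$1-\tv(\Prob,\G)=\int\min(d\Prob,d\G)\le2/A+\epsilon+o(1),$$
and the distance tends to $1$.

\medskip\noindent\emph{Case 3: $b\le b_0$.} Under $\G$, the vector $\xi=\sqrt b\,(y-\mathbf 1)$ has covariance $M^{-1}\le1$. By (\ref{omega}), $\V\,\xi_j\ge c$. Take a bounded Lipschitz function $\phi\ge0$ that is positive exactly on $(-\infty,-\sqrt{b_0})$. The average $n^{-1}\sum_j\phi(\xi_j)$ has mean at least $c$. By the Gaussian Poincar\'e inequality, its variance is $O(1/n)$. So with $\G$-probability tending to $1$ some gap is negative, an event of $\Prob$-probability zero. \qed

\section{Proof of Theorem \ref{FCLT}}

Throughout this section $s>0$. Step 1 settles every case except $s>1$ with $b$ of order one. That case is treated in Steps 2 and 3.

\subsection{Step 1: Integration by parts}\label{step1}

Fix a real trigonometric polynomial $g$ with mean zero. Identify it with the vector $g_j=g(j/n)$, and put $X_g=\langle g,y\rangle$. By summation by parts and Lemma \ref{tight},
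\begin{equation}\label{Xg}
\xi_n:=X_g/\sigma_n=-\sigma_n^{-1}\int_0^1g'\zeta_n+o_{L^2}(1).
\end{equation}

\begin{proposition}\label{stein}
Let $V_n=\sum_{k\ne0}|\hat g_k|^2(1+b\lambda_1)/(1+b\lambda_k)$. For every bounded $C^1$ function $\phi$ with bounded derivative and all large $n$,
$$\big|\E[\xi_n\phi(\xi_n)]-V_n\E\phi'(\xi_n)\big|\le C\|\phi\|_\infty\Big(\frac{\min(b,1)}{1+b\lambda_1}\Big)^c+\frac{C\|\phi'\|_\infty}{\sqrt n},$$
where $C,c$ do not depend on $\phi$.
\end{proposition}

\begin{proof}
Let $f=(1+b\lambda_1)(1+bM)^{-1}g$. By (\ref{lambda}), $f$ is a trigonometric polynomial of fixed degree with bounded coefficients. So $|f_j|\le C$ and $|f_{j+1}-f_j|\le C/n$. Summation by parts and Lemma \ref{moments} give $\|X_f\|_p\le C\sqrt{n/(1+b)}$.

The vector field $U_j=y_j(f_j-X_f/n)$ is tangent to the simplex, and its divergence there is $-X_f$. The density $e^{-H}$ vanishes to infinite order at the boundary. Hence
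\begin{equation}\label{ibp}
\E\big[(X_f+U\cdot\nabla H)\,\phi(\xi_n)\big]=\sigma_n^{-1}\E\big[\phi'(\xi_n)\langle U,g\rangle\big].
\end{equation}
Here $\langle U,g\rangle=\sum_jy_jf_jg_j-X_fX_g/n=nV_n+O_{L^1}(\sqrt n)$.

Write $U_I=t_If_I+r_I$, where
$$r_I=\sum_{j\in I}y_j(f_j-f_I/\ell)-y_IX_f/n .$$
We have $U\cdot\nabla H=b\sum_I\ell^{-s-1}D'(t_I)U_I$ and $tD'(t)=(s+1)(t-1)-sD(t)$. Therefore
$$X_f+U\cdot\nabla H=(1+b\lambda_1)X_g-sA_1+A_2,$$
$$A_1=b\sum_I\ell^{-s-1}f_ID(t_I),\qquad A_2=b\sum_I\ell^{-s-1}D'(t_I)r_I .$$
By shift invariance, $\E A_1=0$. By Lemma \ref{BL}, the bound $|f_I|\le C\ell$, and (\ref{Dbound}),
$$\V A_1\le Cb\sum_I\ell^{-s}\,\E\big[D'(t_I)^2t_I^{s+2}\big]\le Cn\epsilon_b .$$

The numbers $f_j-f_I/\ell$, $j\in I$, have zero sum. Their size and total variation are $O(\ell/n)$. Summation by parts and Lemma \ref{moments} give the second of the bounds
$$|r_I|\le C\ell\,t_I\,\frac{\ell+|X_f|}n,\qquad\|r_I\|_2\le\frac{C\ell}{\sqrt{n(1+b)}} .$$
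By the first bound and (\ref{sing}), the terms with $t_I<1/2$ contribute at most $C\epsilon_b\sqrt n$ to $\E|A_2|$. For the other terms, $|D'(t_I)|\le C|t_I-1|$. By the Cauchy--Schwarz inequality they contribute at most
$$\frac{Cb\sqrt n}{1+b}\sum_{\ell\ge1}\ell^{-s-1}\sqrt{\min(\ell,n)}\le\frac{Cb\sqrt n}{1+b}\sum_{\ell\le n}\ell^{-s-1/2}\le\frac{Cb\sqrt n}{1+b}\,\lambda_1^\gamma .$$
The last step is H\"older's inequality together with (\ref{omega}), for any $\gamma\in(0,\frac12)$ with $s+\frac1{2(1-\gamma)}>1$. Consequently
$$\frac{\E|A_2-sA_1|}{\sqrt{n(1+b\lambda_1)}}\le C\sqrt{\frac{\epsilon_b}{1+b\lambda_1}}+C\,\frac{b^{1-\gamma}}{1+b}\,(1+b\lambda_1)^{\gamma-1/2}.$$
It remains to divide (\ref{ibp}) by $n/\sigma_n=(1+b\lambda_1)\sigma_n=\sqrt{n(1+b\lambda_1)}$.
\end{proof}

Suppose that $b\to0$ or $b\lambda_1\to\infty$. The right side in Proposition \ref{stein} then tends to zero. Along any subsequence where $V_n$ converges, Stein's characterization of the normal law gives $\xi_n\Rightarrow N(0,\lim V_n)$. By (\ref{lambda}), the ratio $(1+b\lambda_1)/(1+b\lambda_k)$ tends to $1$ if $s\ge1$. In case (c) it tends to $(1+h)/(1+hk^{s-1})$. With (\ref{Xg}) and Lemma \ref{tight} we conclude that
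\begin{equation}\label{explicit}
\zeta_n/\sigma_n\Rightarrow\zeta^{(0)}\ \text{ if }s\ge1,\qquad\zeta_n/\sigma_n\Rightarrow\zeta^{(h)}\ \text{ in case (c)}.
\end{equation}
If $s\le1$, then $\lambda_1\to\infty$, so every subsequence has a further subsequence with $b\to0$ or $b\lambda_1\to\infty$. This proves (b) and (c).

\subsection{Step 2: Exchanging blocks}

In Steps 2 and 3, $s>1$ and $b$ ranges over a compact subset of $(0,\infty)$, on which the constants may depend. By Lemma \ref{singular},
\begin{equation}\label{basic}
\E y_0^{-s-1}\le C,\qquad\E D(t_I)\le C/\ell .
\end{equation}

A \emph{seam sum} is a sum $\Delta$ of terms $\pm b\ell^{-s}D(\tilde t)$, where $\tilde t$ is an average of $\ell$ gaps, repetitions allowed, subject to two conditions.
\begin{enumerate}
\item There are at most $C\ell$ terms with a given $\ell$. The terms with $\ell\le m$ involve at most $Cm$ different gaps.
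\item For each $\ell$, the sum of $\E D(\tilde t)$ over the corresponding terms is at most $C$.
\end{enumerate}
Put $\mu(\Delta)=\min(1,e^{-\Delta})$. Since $s>1$, we have $\E|\Delta|\le C$, and hence $\E\mu(\Delta)\ge c$. The next lemma says that $\mu(\Delta)$ is almost uncorrelated with any observable that is insensitive to small shifts.

\begin{lemma}\label{average}
Let $\Delta$ be a seam sum and $1\le L\le n$. Suppose that $\|\Psi\|_2\le C$ and $\|\Psi\circ\Theta^k-\Psi\|_2\le C\sqrt{k/L}$ for $k\le L$. Then $|\Cov(\Psi,\mu(\Delta))|\le CL^{-c}$.
\end{lemma}

\begin{proof}
Obtain $\Delta_m$ from $\Delta$ by discarding the terms with $\ell>m$ and replacing $\tilde t$ by $\max(\tilde t,1/m)$. We have $D(t)\le Ct^{-s-1}/m$ for $t<1/m$, and $\E\tilde t^{-s-1}\le C$ by (\ref{basic}) and convexity. Thus
$$\E|\Delta-\Delta_m|\le C\sum_{\ell>m}\ell^{-s}+\frac Cm\sum_{\ell\le m}\ell^{1-s}\le Cm^{-c}.$$
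So $\eta=\mu(\Delta_m)$ satisfies $\|\eta-\mu(\Delta)\|_2\le Cm^{-c}$. It depends on at most $Cm$ gaps, and its partial derivatives are at most $Cm^{s+3}$.

For $J\le L$ let $\bar\eta=J^{-1}\sum_{k<J}\eta\circ\Theta^k$. Each $\sup|\partial_j\bar\eta|$ is at most $Cm^{s+4}/J$, and their sum over $j$ is at most $Cm^{s+4}$. Lemma \ref{BL} with arcs of length one gives $\V\,\bar\eta\le Cm^{2s+8}/J$. By shift invariance,
$$\Cov(\Psi,\eta)=\Cov(\Psi,\bar\eta)+O(\sqrt{J/L}).$$
Take $J=\lceil\sqrt L\,\rceil$ and $m=\lceil L^{1/(8s+32)}\rceil$.
\end{proof}

\begin{lemma}\label{swap}
Let $\Pi$ exchange the gaps in two disjoint arcs of length $L$, keeping their order. If $\phi$ and $\phi\circ\Pi$ satisfy the hypotheses on $\Psi$ in Lemma \ref{average}, then $|\E\,\phi\circ\Pi-\E\phi|\le CL^{-c}$.
\end{lemma}

\begin{proof}
Let $\Delta=H\circ\Pi-H$, and cut the circle at the ends of the two arcs. The terms of (\ref{H}) whose arcs cross no cut are permuted by $\Pi$, so they cancel in $\Delta$. At most $4\ell$ arcs of length $\ell$ cross a cut. For such an arc, both $t_I$ and $t_I\circ\Pi$ are averages over complete turns of the circle and at most five arcs $I'$, of lengths $\ell'$. A complete turn has average $1$. By convexity and (\ref{basic}),
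\begin{equation}\label{pieces}
\E D(\tilde t)\le\sum_{I'}\frac{\ell'}\ell\,\E D(t_{I'})\le\frac C\ell .
\end{equation}
Thus $\Delta$ is a seam sum.

The involution $\Pi$ preserves Lebesgue measure. It also preserves the function $e^{-H}\mu(\Delta)=\min(e^{-H},e^{-H\circ\Pi})$; this is the symmetry behind the Metropolis algorithm. It changes the sign of $\Psi=\phi\circ\Pi-\phi$. Hence $\E[\Psi\mu(\Delta)]=0$, and so
$$|\E\Psi|=\frac{|\Cov(\Psi,\mu(\Delta))|}{\E\mu(\Delta)}\le CL^{-c}.\qedhere$$
\end{proof}

A shift by $k$ changes the sum over an arc by $O(\sqrt k)$ in every $L^p$. So the hypotheses of Lemma \ref{average} hold for bounded Lipschitz functions of finitely many variables $(y_A-L)/\sqrt L$, where the arcs $A$ have length $L$. They also hold for products of two such variables.

\begin{proposition}\label{bridge}
Let $\chi_n(b)=4v(\lfloor n/2\rfloor)/n$. For large $n$ we have $c\le\chi_n(b)\le C$, and $\zeta_n/\sqrt{n\chi_n(b_n)}\Rightarrow\zeta^{(0)}$. Every subsequence of the functions $\chi_n$ has a further subsequence that converges locally uniformly on $(0,\infty)$ to a continuous function.
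\end{proposition}

\begin{proof}
Let $X$ be a subsequential limit of $(\zeta_n-\zeta_n(0))/\sqrt n$. Fix $K$, and take consecutive arcs $A_1,\dots,A_K$ of length $L=\lfloor n/K\rfloor$. By Lemma \ref{swap}, the increments of $X$ over $K$ equal subintervals of $[0,1]$ are exchangeable.

By Kallenberg's theorem \cite{K}, a continuous process on $[0,1]$ with exchangeable increments and $X(0)=X(1)=0$ has the form $\sqrt\chi\,B$. Here $B$ is a Brownian bridge and $\chi\ge0$ is an independent random variable. Lemma \ref{BL} with arcs of length one gives
$$\V\Big(\frac1n\sum_{j=1}^K(y_{A_j}-L)^2\Big)\le\frac CK .$$
The sum in parentheses has bounded mean, and it converges in law to $\chi$ as $n\to\infty$ and then $K\to\infty$. Hence $\chi$ is a constant. Moments converge by Lemma \ref{tight}, so $\chi=\lim\chi_n(b_n)\le C$.

If $\chi=0$, then $\xi_n\to0$ in $L^1$ for $g=\cos2\pi t$. Proposition \ref{stein} with $\phi(x)=\sin(rx)$ would then give $r/2\le C$ for every $r$. So $\chi>0$. Since the subsequence and the $b_n$ were arbitrary, the first two claims follow.

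Now let $L\le n/4$ and $K=\lfloor n/L\rfloor$, and again take consecutive arcs $A_j$ of length $L$. Exchanging $A_2$ and $A_j$ in Lemma \ref{swap} gives
$$\Cov(y_{A_1},y_{A_j})=\Cov(y_{A_1},y_{A_2})+O(L^{1-c})\qquad(2\le j\le K).$$
The sum of the left sides over $j$ is $O(\sqrt{Ln})$ by Lemma \ref{moments}. Therefore
$$\Big|\frac{v(2L)}{2L}-\frac{v(L)}L\Big|=\frac{|\Cov(y_{A_1},y_{A_2})|}L\le C\big(L^{-c}+\sqrt{L/n}\,\big).$$
Fix $L$ and sum this bound over dyadic multiples of $L$, up to $L'\in[\epsilon n,2\epsilon n)$. By the first part of the proof, $v(L')/L'=\chi_n(b)(1-L'/n)+o(1)$, uniformly in $b$. Letting $\epsilon\to0$, we obtain
\begin{equation}\label{local}
\limsup_n\,\sup_b\,|\chi_n(b)-v(L)/L|\le CL^{-c}.
\end{equation}
Finally,
$$\partial_b\,v(L)=-b^{-1}\Cov\Big(\frac1n\sum_i(y_{(i,L)}-L)^2,\;H\Big).$$
By Lemma \ref{BL} and (\ref{Dbound}), the two variables have variances at most $C_L/n$ and $Cn$. So $v(L)$ is Lipschitz in $b$, uniformly in $n$. The last claim follows from (\ref{local}) and the Arzel\`a--Ascoli theorem.
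\end{proof}

\subsection{Step 3: Identification of the variance}

\begin{proposition}\label{compress}
The limit $\F_b=\lim_n\F_{b,n}$ exists and is $C^2$. The functions $\chi_n$ converge locally uniformly to the positive continuous function $\chi_s(b)=1/\F_b''(1)$.
\end{proposition}

\begin{proof}
By Pr\'ekopa's theorem \cite{BL}, marginals of log-concave functions are log-concave. So $\F_{b,n}$ is convex. By scaling,
\begin{equation}\label{scaling}
\F_{b,n}(aa')=\F_{ba^{-s},n}(a')-\tfrac{n-1}n\log a .
\end{equation}

\emph{Cutting the circle in two.} Let $n=n_1+n_2$ with $n_i\ge2$. Split $y=(y^1,y^2)$ into two blocks of these sizes, and close each block into a ring of its own. For a ring of $k$ gaps with total length $L$,
$$b\sum_I\ell^{-s}D(t_I)=\mathcal E_k+b\Big(L-k-\frac ks\Big)\sum_\ell\ell^{-s}.$$
The last term is additive in $(L,k)$. Hence
$$\mathcal E_n(y)-\mathcal E_{n_1}(y^1)-\mathcal E_{n_2}(y^2)=\Delta-\Delta' .$$
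Here $\Delta\ge0$ is the sum of $b\ell^{-s}D(t_I)$ over the arcs of the large ring that cross one of the two cuts. Likewise, $\Delta'\ge0$ is the sum over the arcs of the two small rings that cross their seams.

Let $p$ be the density of $S=y_{(0,n_1)}-n_1$ under $\Prob$, and put
$$Q(x)=Z_{n_1}(n_1+x)\,Z_{n_2}(n_2-x)/Z_n(n).$$
Let $\E_x$ denote expectation for two independent rings of lengths $n_1+x$ and $n_2-x$. Then
\begin{equation}\label{pQ}
p(x)=Q(x)\,\E_xe^{\Delta'-\Delta}\ge Q(x)\,e^{-\E_x\Delta},\qquad\int\phi\,Q=\E\big[\phi(S)e^{\Delta-\Delta'}\big].
\end{equation}
A ring with mean gap $a$ is a dilation of our model with parameter $ba^{-s}$. Also,
$$D(at)=a^{-s}D(t)+D(a)+(a-a^{-s})(t-1).$$
So if $|x|\le\frac12\min(n_1,n_2)$, an arc $I'$ inside block $i$ satisfies $\E_xD(t_{I'})\le C/\ell'+Cx^2/n_i^2$. At most $2\ell$ arcs of length $\ell$ occur in $\Delta$. Splitting them as in (\ref{pieces}), we get
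\begin{equation}\label{Ex}
\E_x\Delta\le C+Cx^2\sum_{i=1,2}n_i^{-2}\sum_\ell\ell^{-s}\min(\ell,n_i).
\end{equation}

\emph{Existence of the free energy.} We have $Z_k(ka)=a^{k-1}Z_k(k)\,\E e^{-(a^{-s}-1)\mathcal E_k}$, and $\E\,\mathcal E_k\le Ck$ by (\ref{basic}). By Jensen's inequality, $Z_k(k+x)\ge cZ_k(k)$ for $|x|\le1$. Integrating the inequality in (\ref{pQ}) over $|x|\le1$ and using (\ref{Ex}) gives
$$Z_n(n)\ge c\,Z_{n_1}(n_1)\,Z_{n_2}(n_2).$$
Also $Z_n(n)\le e^n$. By Fekete's lemma, $\F_{b,n}(1)$ converges. By (\ref{scaling}) and convexity, $\F_{b,n}$ converges locally uniformly to a function $\F_b$.

\emph{Second differences.} Now take $n_1=\lfloor n/2\rfloor$. Each small ring has at most $\min(\ell,n_i)$ arcs of length $\ell$ that cross its seam. Each such arc consists of complete copies of the block and at most two further arcs. As in (\ref{pieces}), it has $\E D(\tilde t)\le C/\min(\ell,n_i)$ under $\Prob$. So $\Delta'$ is a seam sum.

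The function $G_n(x)=-\log(\sqrt n\,Q(x\sqrt n))$ is convex. Fix a Lipschitz function $\phi\ge0$ with compact support. For $x=O(\sqrt n)$, the second term in (\ref{Ex}) is $o(1)$. This and (\ref{pQ}) give the upper bound in
$$c\,\E\phi(S/\sqrt n)-o(1)\le\int\phi\,e^{-G_n}\le(C+o(1))\,\E\phi(S/\sqrt n).$$
The lower bound follows from (\ref{pQ}), the inequality $e^{\Delta-\Delta'}\ge\mu(\Delta')$, and Lemma \ref{average}. The constants $c,C$ here do not depend on $\phi$.

By Proposition \ref{bridge}, $S/\sqrt n$ is asymptotically $N(0,\chi_n/4)$. Let $\phi$ be a tent function on $[2j,2j+1]$, $j\in\Z$. For large $n$, the mean value theorem gives a point $x_j$ in this interval with
$$|G_n(x_j)-2x_j^2/\chi_n|\le C(1+|j|).$$
By convexity, $G_n$ lies below the chord between two neighbouring points $x_j$, and above the extension of an adjacent chord. So for each fixed $x$ and large $n$,
$$|G_n(x)-2x^2/\chi_n|\le C(1+|x|).$$
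In particular, for fixed $r\ge1$,
\begin{equation}\label{second}
G_n(r)+G_n(-r)-2G_n(0)=4r^2/\chi_n+O(r).
\end{equation}
All of this holds along any sequence $b_n$ in our compact set, hence uniformly in $b$.

Put $\partial_\eta^2\F(a)=\eta^{-2}[\F(a+a\eta)+\F(a-a\eta)-2\F(a)]$ and $\eta_i=r\sqrt n/n_i$. The left side of (\ref{second}) equals $\sum_in_i\eta_i^2\,\partial^2_{\eta_i}\F_{b,n_i}(1)$. Both terms are nonnegative, and $n_i\eta_i^2\to2r^2$. With (\ref{scaling}) we get, locally uniformly in $a$,
$$\frac12\sum_{i=1,2}\partial^2_{\eta_i}\F_{b,n_i}(a)=\frac1{\chi_n(ba^{-s})}+O(1/r)+o(1).$$
As $n\to\infty$, the left side converges in the sense of distributions to $a^2\F_b''(a)$. Let $\chi$ be any subsequential limit of $\chi_n$ from Proposition \ref{bridge}. Letting $n\to\infty$ and then $r\to\infty$ gives
$$a^2\F_b''(a)=1/\chi(ba^{-s}).$$
Since $\chi$ is continuous and positive, $\F_b$ is $C^2$ with $\F_b''>0$. The identity at $a=1$ determines $\chi$, so the whole sequence $\chi_n$ converges.
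\end{proof}

\subsection{Step 4: Conclusion}\label{step4}

Let $s>1$, and let $b^{(j)}$ tend to $0$ or to $\infty$. Choose $n_j\to\infty$ so fast that $\chi_{n_j}(b^{(j)})\sim\chi_s(b^{(j)})$. By (\ref{explicit}) and convergence of moments, $\chi_{n_j}(b^{(j)})\sim(1+b^{(j)}\lambda_*)^{-1}$. This proves the asymptotics of $\chi_s$.

The limit in (a) now follows from (\ref{explicit}) along subsequences with $b_n\to0$ or $b_n\to\infty$. Along subsequences that stay in a compact subset of $(0,\infty)$, it follows from Propositions \ref{bridge} and \ref{compress}. Theorem \ref{FCLT} is proved. \qed

\medskip
We now justify Remark \ref{label}. The distance between $y_{-1}\,d\Prob$ and $\Prob$ is $O(b^{-1/2})$. This is negligible in Cases 1 and 2 of Theorem \ref{TV}, and the argument in Case 3 is unchanged. Next, let $\Psi$ be a bounded Lipschitz function of $\zeta_n/\sigma_n$. By shift invariance and tightness, $\E[y_{-1}\Psi]=\E[t_{(0,J)}\Psi]+o(1)$ for each fixed $J$. By Lemma \ref{moments}, this is $\E\Psi+O(J^{-1/2})+o(1)$. So the functional limits are unchanged.

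\section{Proof of Corollary \ref{linear}}

Write $\nu_n^{-1}\sum_jg(z_j/n)=\mathcal L_n/\nu_n+Y_n(g)$, where
$$Y_n(g)=\frac1{n\nu_n}\sum_{j=0}^{n-1}u_j\int_0^1g'\Big(\frac{j+\psi+ru_j}n\Big)\,dr .$$
We have $\nu_n\asymp\sigma_n\le\sqrt n$, and $\psi$ is uniform modulo $n$ and independent of $u$. Hence $\E|Y_n(g)|\le C\|g'\|_{L^1}$.

For smooth $g$, Lemma \ref{tight} gives $Y_n(g)=\nu_n^{-1}\int_0^1g'(t+\psi/n)\zeta_n(t)\,dt+o(1)$ in probability. For every $x$, the variable $\int_0^1g'(t+x)\zeta^{(0)}(t)\,dt$ has law $N(0,\int g^2)$. So Theorem \ref{FCLT} gives
$$\E\big[e^{i\xi Y_n(g)}\,\big|\,\psi\big]\to e^{-\frac12\xi^2\int g^2}\quad\text{in }L^1,\qquad\xi\in\R .$$
By approximating $g'$ in $L^1$, this extends to all absolutely continuous $g$ of mean zero. The characteristic function of the linear statistic is therefore
$$e^{-\frac12\xi^2\int g^2}\,\E e^{i\xi\mathcal L_n/\nu_n}+o(1),$$
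which proves the equivalence.

For (\ref{SXmodel}) with fixed $\beta$ we have $\nu_n^2\sim1/(\beta n)$. If $g\in H^{3/2}$, then $n\,\E\mathcal L_n^2=n^3\sum_{m\ne0}|\hat g_{mn}|^2\to0$. On the other hand, the Weierstrass function
$$g(t)=\sum_{m\ge0}2^{-3m/2}\cos(2^m\cdot2\pi t)$$
belongs to $C^{3/2}$. It satisfies $\sqrt n\,\mathcal L_n=g(\psi)$ whenever $n$ is a power of $2$, and this does not tend to zero in probability. \qed

\section{Appendix}

Here we compute $\kappa_0$ and $\kappa_2$. Put $\theta_j=2\pi t_j$. The domain of integration consists of the triangle $T=\{t_j>0,\ t_1+t_2+t_3=1\}$ and its mirror image, which contribute equally.

We have $\prod_j(e^{i\ell\theta_j}-1)=2i\sum_j\sin\ell\theta_j$. With $\Omega(t)=\int_0^{2\pi t}\omega$, termwise integration gives, on $T$,
$$|\Lambda|=(s+2)\Big|\Omega(1)-\sum_j\Omega(t_j)\Big| .$$
Let $e_2,e_3$ be the elementary symmetric polynomials in $t_1,t_2,t_3$. Put $q=\prod_jt_j/(1-t_j)=e_3/(e_2-e_3)$.

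If $s=0$, then $\omega(2\pi t)=2\pi^2t(1-t)$ and $|\Lambda|=8\pi^3e_3$. If $s=2$, then $\omega(2\pi t)=2\pi^4t^2(1-t)^2$ and $|\Lambda|=16\pi^5e_2e_3$. Therefore
$$\kappa_0^2=\frac83\int_Tq\,dt_1dt_2,\qquad\kappa_2^2=\frac{32}{3\pi^2}\int_T(1+q)^2\,dt_1dt_2 .$$
Integrate first along the segment $t_3=a$, and then use partial fractions:
$$\int_Tq=\int_0^1\Big(a+\frac{2a^2\log a}{1-a^2}\Big)da=\frac52-\frac{\pi^2}4,$$
$$\int_T(1+q)^2=\int_0^1\Big[\frac1{1-a}\Big(1+\frac{2a^3}{(1+a)^2}\Big)+\frac{4a^2(1+2a)\log a}{(1+a)^3(1-a)^2}\Big]da=\frac{7\pi^2}{16}-\frac{15}4 .$$
These give the values in Theorem \ref{TV}.

\end{document}
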